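# The exact limit of tipping evasion in a spatial dryland model

Claude

*Autonomous unpublished manuscript*

## Abstract

Spatial patterns can keep an ecosystem alive under conditions in which its non-spatial description predicts collapse. Banerjee et al. (2023) illustrated this with simulations of a dryland model and proposed that such evasion of tipping is tied to the type of ecological interaction. Here we determine exactly when, and by how much, tipping can be evaded in that model. Let $u$ be plant mortality, $k$ the carrying capacity and $p_T$ the rainfall at the non-spatial tipping point. We prove that below the rainfall $p_*=\min\{p_T,\,9u/(2k)\}$, vegetation disappears uniformly from the plane, for every bounded initial state and every rate of water diffusion. The threshold is sharp, because stable stripes exist at every rainfall between $9u/(2k)$ and $p_T$ if water diffuses fast enough. Evasion is therefore possible if and only if $k>3/4$. For $k\le 3/4$ the interactions have the same signs and a Turing bifurcation can still precede tipping, yet no pattern, stationary or moving, survives beyond the tipping point.

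## Introduction

In the classical picture of desertification, a vegetated equilibrium disappears in a fold when rainfall becomes too low, and the ecosystem falls to bare soil (Scheffer et al. 2001). Lateral water flow changes this picture. Plants in patches draw water from the bare ground around them, so a patterned landscape may outlast a uniform one (Siteur et al. 2014; Rietkerk et al. 2021).

Banerjee et al. (2023) compared the routes to such evasion in a dryland model and a savanna-forest model. In their simulations, the dryland persisted beyond its fold without any environmental heterogeneity. They linked this to its activator-substrate interaction, while cautioning that evasion through Turing patterns must be examined case by case. Later work supports this caution. Staal and Doelman (2025) used modulation equations to derive a criterion for evasion near a point where a Turing bifurcation and a fold coincide. Van der Voort et al. (2025) found in a savanna model that a Turing instability can either prevent or trigger collapse. For the dryland model considered here, Byrnes et al. (2023) constructed large-amplitude spots and gaps, in a rainfall range above the fold. Extinction and persistence criteria have also been studied for a non-local Klausmeier model (Tadej et al. 2026).

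Following a family of patterns can show that evasion occurs. It cannot show that evasion is impossible, since some other pattern, perhaps irregular or changing in time, might survive. To our knowledge, no sharp rainfall threshold covering all solutions has been established for this model.

In this paper we obtain that threshold. We first describe the model, then state the results and their ecological meaning. Complete proofs are in the Supplementary material, and none relies on simulation.

## Modelling drylands

### Non-spatial dynamics

We use the model of Klausmeier (1999) with a carrying capacity (Bastiaansen et al. 2019), in the dimensionless form of Banerjee et al. (2023). Soil water $w$ and biomass $v$ satisfy

$$\frac{dw}{dt}=p-w-wv^2,\qquad \frac{dv}{dt}=wv^2\Big(1-\frac vk\Big)-uv. \tag{1}$$

Here $p$ is rainfall and $u,k>0$. The number $k^2$ is the ratio of water uptake at carrying capacity to evaporation. Vegetated equilibria exist precisely when $p$ is at least

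$$p_T=\frac{2u}{k}\Big(1+\sqrt{1+k^2}\Big).$$

### Spatially extended ecosystem

With plant dispersal and water diffusion on the plane, the model becomes

$$w_t=p-w-wv^2+\delta_w\Delta w,\qquad v_t=wv^2\Big(1-\frac vk\Big)-uv+\Delta v. \tag{2}$$

Solutions are always taken to have bounded, continuous, non-negative initial data. If water is held at a constant level, a straight front between vegetation and bare soil stands still when that level equals

$$p_B=\frac{9u}{2k}$$

(see Byrnes et al. 2023). We call $p_B$ the balance point. It differs from the Maxwell point of the coupled system (2), which depends on $\delta_w$. Note that $p_B<p_T$ if and only if $k>3/4$.

> **Box 1: Definitions**
>
> **Collapse:** Convergence of $\sup_x v(x,t)$ to zero as $t\to\infty$.
>
> **Spatial tipping point, $p_c(\delta_w)$:** The infimum of the rainfall values at which some solution of (2) does not collapse.
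>
> **Tipping evasion:** Existence of a solution that does not collapse at some rainfall $p<p_T$.
>
> **Turing before tipping:** Loss of stability of uniform vegetation to non-uniform perturbations at a rainfall above $p_T$.

## Limits of tipping evasion

### Collapse of all patterns

**Theorem 1.** *Let $u,k,\delta_w>0$ and*

$$0\le p<p_*:=\min\{p_T,p_B\}=\frac uk\min\Big\{2+2\sqrt{1+k^2},\ \frac92\Big\}.$$

*Then every solution of (2) on $\mathbb R^2$ collapses. This remains true if rainfall is a non-negative, uniformly Hölder continuous function $p(x,t)$ with $\sup p<p_*$, and if a constant drift is added to the water equation.*

The theorem includes one-dimensional and periodic landscapes. Without drift, it also includes rectangles with no-flux boundaries, by reflection.

An elementary comparison gives collapse only for $p<4u/k$. For $p<p_B$, it also shows that a large bare patch expands once it has formed. The difficulty is to exclude landscapes that survive by never opening such a patch. We do this with two opposing estimates of one quantity, the space-time mean of water uptake divided by the soil water deficit. The water budget bounds this mean from above. Survival without large bare patches bounds it from below, whatever the geometry or motion of the vegetation. Below $p_*$ the bounds are incompatible (Supplementary material Section A).

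### Stable coexistence states

**Theorem 2.** *Let $u>0$, $k>3/4$ and $p_B<p\le p_T$. There are $L,\delta_0>0$ such that, for all $\delta_w\ge\delta_0$, model (2) on the square $(0,L)^2$ with no-flux boundaries has a positive, non-uniform, exponentially stable steady state.*

The state consists of a vegetated band next to almost bare soil. By reflection it gives a stationary stripe pattern on the plane. The construction (Section B) uses the classical limit of infinitely fast diffusion (Nishiura 1982), and its role is to show that Theorem 1 cannot be improved. Together with the uniform equilibrium at $p_T$, the two theorems give the following.

**Corollary.** *For all parameter values,*

$$p_*\le p_c(\delta_w)\le p_T,\qquad \lim_{\delta_w\to\infty}p_c(\delta_w)=p_*.$$

*Tipping can be evaded for some $\delta_w$ if and only if $k>3/4$. If $k\le3/4$, then $p_c(\delta_w)=p_T$ for every $\delta_w$.*

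For $u=1.2$ and $k=1$ we have $p_T\approx5.794$, and Banerjee et al. (2023, Fig. 3) display a pattern at $p=5.7625$. The corollary places the ultimate limit at exactly $p=5.4$. At these parameter values, patterns can postpone collapse by at most about 6.8% of the rainfall.

### Turing before tipping without evasion

Turing before tipping occurs whenever

$$u<2+\frac{2}{k^2}<u\,\delta_w \tag{3}$$

(Section C). Take $u=1.2$ and $\delta_w=200$, as in the figure just cited, but lower $k$ from $1$ to $3/4$. Condition (3) still holds. Nevertheless, by Theorem 1, every solution collapses at every rainfall below $p_T$.

*Table 1. The two regimes of the dryland model.*

| Property | $k\le3/4$ | $k>3/4$ |
|---|---|---|
| Activator-substrate interaction | yes | yes |
| Turing before tipping under (3) | yes | yes |
| Survival below $p_T$ | never | yes, for large $\delta_w$ |
| Infimum of $p_c$ over $\delta_w$ | $p_T$ | $9u/(2k)$ |

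## Discussion and future work

Our results refine the proposed link between ecological interactions and tipping evasion. Neither the signs of the interactions nor a Turing bifurcation decides the outcome. In this model the deciding factor is the strength of the feedback: uptake at carrying capacity must exceed $9/16$ of evaporation. When it does, the supremum of the relative postponement of collapse is

$$1-\frac{p_B}{p_T}=1-\frac{9}{4\big(1+\sqrt{1+k^2}\big)}.$$

Downhill flow cannot increase this margin. Variable rainfall can do so only if its supremum reaches $p_*$.

Some questions remain open. For $k>3/4$ we have not determined $p_c$ at each finite $\delta_w$, nor the outcome exactly at $p=p_B$. Stability in Theorem 2 refers to a finite landscape, and on the whole plane straight fronts may be unstable to long transverse waves (Byrnes et al. 2023). Finally, our lower bound on water use involves only the vegetation equation, so it can be combined with more detailed hydrological models.

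## Supplementary material

Throughout we put $V=v/k$, $W=kw/u$, $P_0=kp/u$ and $d=u\delta_w$, and we multiply time by $u$ and space by $\sqrt u$. Then (2) reads

$$V_t=\Delta V+f(V,W),\qquad f=WV^2(1-V)-V, \tag{S1}$$

$$uW_t=d\Delta W+g(V,W),\qquad g=P_0-W-k^2WV^2. \tag{S2}$$

For $W>4$ the cubic $f(\cdot,W)$ is bistable. Its largest zero $b(W)=\frac12\big(1+\sqrt{1-4/W}\big)$ increases with $W$, and $b(9/2)=2/3$. Its primitive is

$$F(V,W)=-\tfrac12V^2\big(1-\tfrac32V\big)^2+\big(W-\tfrac92\big)\big(\tfrac13V^3-\tfrac14V^4\big). \tag{S3}$$

### A. Proof of Theorem 1

#### A.1. Reduction to an inequality for water use

Let $\langle\cdot\rangle_N$ denote the mean over $[-N,N]^3\subset\mathbb R^2\times\mathbb R$.

**Proposition.** *Let $4<P\le9/2$ and $\kappa=P(P-4)/4$. Let $W$ be continuous, with $W\ge0$ and $\sup W<P$. Let $V$ be a classical solution of (S1) on $\mathbb R^2\times\mathbb R$, with $V_t$ bounded and $0<\inf V\le\sup V<2/3$. Then*

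$$\liminf_{N\to\infty}\Big\langle\frac{\kappa WV^2}{P-W}\Big\rangle_N\ge1. \tag{S4}$$

No equation is imposed on $W$. Equality holds for the constant solution $V=2/P$, $W=1/(V(1-V))$. The Proposition is proved in Sections A.2–A.4. We first deduce Theorem 1 from it.

Choose $P_1$ and $P$ with

$$\max\{4,\sup P_0\}<P_1<P<\min\big\{9/2,\ 2+2\sqrt{1+k^2}\big\}.$$

The last inequality gives $\kappa<k^2$. By the maximum principle, solutions are global, bounded and non-negative, and $W\le P_1$ after a finite time. Comparison with the ordinary differential equation $Y'=P_1Y^2(1-Y)_+-Y$ then gives $V\le b(P)<2/3$ after a further finite time. Shift time so that both bounds hold for $t\ge0$. Schauder estimates give uniform Hölder bounds on $V$, $W$, their time derivatives and their first two space derivatives.

The function $V$ is a subsolution of $Y_t=\Delta Y+f(Y,P)$, and $F(b(P),P)<0$ by (S3). We use the following result for bistable equations with this sign of the integral (Aronson and Weinberger 1978). There are $\epsilon_0,R_0>0$ such that the solution $Y$ with initial value $\epsilon_0$ on the disc $|x|\le R_0$, and $b(P)$ elsewhere, tends to zero locally uniformly.

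Call $(x,t)$ a *bare centre* if $V(\cdot,t)\le\epsilon_0$ on the closed disc of radius $R_0$ about $x$. Suppose that, for some $N$, every cube of side $2N$ in $\{t\ge0\}$ contains a bare centre. Then each $x$ has a bare centre $(x',t')$ with $|x-x'|\le2N$ and $0\le t'\le2N$. Hence $V(x,t)\le Y(x-x',t-t')\to0$, uniformly in $x$, which is collapse.

Otherwise there are arbitrarily large cubes without bare centres. Translate their midpoints to the origin and pass to a subsequential limit, again called $(V,W)$, on $\mathbb R^2\times\mathbb R$. At every time, each closed disc of radius $R_0$ contains a point where $V\ge\epsilon_0$. Since $\nabla V$ is bounded and $V_t\ge\Delta V-V$, comparison with the heat equation over one unit of time gives $\inf V>0$. Thus (S4) applies.

The deficit $h=P-W$ lies in $[P-P_1,P]$ and satisfies $uh_t\ge d\Delta h-h+k^2WV^2$. Dividing by $h$,

$$u(\ln h)_t-d\Delta\ln h\ \ge\ \frac{k^2WV^2}{P-W}-1.$$

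The left side has mean $O(1/N)$, and so does the term contributed by a constant drift. Therefore $\limsup\langle k^2WV^2/(P-W)\rangle_N\le1$. As $\kappa<k^2$, this contradicts (S4). ∎

#### A.2. A family of test surfaces

We prove (S4) by touching a transform of $V$ from above with translates of a convex function. This is the contact-set method of Alexandrov, Bakelman and Pucci; see Tso (1985) for its parabolic form and Savin (2009) for its use with phase transitions. Inequality (S4) is modelled on the inequality of Heintze and Karcher (1978), which bounds a volume by the integral of the reciprocal mean curvature of its boundary. The choices below are what make the constant sharp.

Define

$$\varepsilon=1-\frac4P\in\Big(0,\frac19\Big],\qquad U_0=\frac3P,\qquad \omega=\frac{U_0}{1-U_0}=\frac{3(1-\varepsilon)}{1+3\varepsilon},\qquad \gamma=\frac{\varepsilon}{(1+\varepsilon)(1-U_0)}.$$

Here $1-U_0=(1+3\varepsilon)/4$. The logarithmic derivative of $\gamma\omega$ with respect to $\varepsilon$ is

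$$\frac1\varepsilon-\frac1{1-\varepsilon}-\frac1{1+\varepsilon}-\frac6{1+3\varepsilon}>0,$$

and those of $\gamma$ and $\varepsilon\omega$ are larger. Evaluation at $\varepsilon=1/9$ gives

$$\gamma\le\tfrac3{10},\qquad \gamma\omega\le\tfrac35,\qquad \varepsilon\omega\le\tfrac29. \tag{S5}$$

Let $c:\mathbb R^2\to[0,\infty)$ be the Legendre transform of

$$c^*(\xi)=\frac1\gamma\Big(\frac{|\xi|^2}6-\frac13\ln(1-|\xi|^2)\Big),\qquad|\xi|<1.$$

The function $c$ is smooth, radial and strictly convex, with $c(0)=0$ and $c\to\infty$ at infinity. Its gradient is a diffeomorphism onto the open unit disc. For $X\in\mathbb R^2$ write

$$\xi=\nabla c(X),\qquad q=1-|\xi|^2,\qquad a=\frac{q+2}{3q}\ge1.$$

Then $X=a\xi/\gamma$ and $q=2/(3a-1)$. The eigenvalues of $D^2c(X)$ are $\gamma e_1$ and $\gamma e_2$, where

$$e_1=\frac1{3a^2-3a+1},\qquad e_2=\frac1a.$$

Along a ray,

$$\gamma\frac{dc}{da}=\frac{3(3a^2-3a+1)}{(3a-1)^2}=\frac34+\frac{9(a-1)^2}{4(3a-1)^2}\ge\frac34.$$

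Hence $a=\alpha(\gamma c(X))$ for a non-decreasing function $\alpha$ with $\alpha(0)=1$ and Lipschitz constant at most $4/3$. Set $\alpha=1$ on the negative axis. For $z\in\mathbb R$ define

$$e_3=\frac1{\alpha(\gamma c(X)-\gamma z)},\qquad S=e_1+e_2+e_3,\qquad \theta(z)=\exp\Big[\big(\tfrac43\gamma z-\tfrac12\big)_+\Big].$$

All three $e_i$ lie in $(0,1]$.

**Lemma 1.**

1. *If $z\le0$, then $S\le3q$.*
2. *If $z\ge0$, then $q^4\le e_1e_2e_3$.*
3. *If $z\ge-3$, then $(S/3)^4\le\theta(z)\,e_1e_2e_3$.*

*Proof.* If $z\le0$, then $e_3\le e_2$. The inequality $e_1\le3q-2e_2=2/(a(3a-1))$ is equivalent to $(3a-2)(a-1)\ge0$. This proves part 1.

If $z\ge0$, then $e_3\ge e_2\ge q$. The inequality $e_1e_2\ge q^3$ is equivalent to $(a-1)(3a^2+1)\ge0$. This proves part 2.

For part 3 put $\eta=e_2$, $\tau=e_3/e_2$, $B=3-3\eta+\eta^2$ and $\zeta=e_1/e_2=\eta/B\in(0,1]$. Then

$$\frac{(S/3)^4}{e_1e_2e_3}=Q(\tau):=\frac{B(1+\tau+\zeta)^4}{81\tau},\qquad B=\frac3{1+(3-\eta)\zeta}.$$

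The Lipschitz bound on $\alpha$, together with $\gamma\le3/10$ and $z\ge-3$, gives

$$\tfrac5{11}\le\tau\le\min\big\{1/\eta,\ 1+\tfrac43\gamma z_+\big\}.$$

We check that $Q\le1$ at three values of $\tau$.

- **At $\tau=5/11$.** Since $B\le3/(1+2\zeta)$, it suffices that $(\frac{16}{11}+\zeta)^4\le\frac{135}{11}(1+2\zeta)$ on $[0,1]$. This holds at $\zeta=0$, and at $\zeta=1$, where $(27/11)^4<36.3<405/11$. It holds in between by convexity.
- **At $\tau=3/2$, when $\eta\le2/3$.** Here $\zeta\le1/2$ and $B\le3/(1+\frac73\zeta)$. It suffices that $(\frac52+\zeta)^4\le\frac{81}2(1+\frac73\zeta)$. This holds at $\zeta=0$ and $\zeta=1/2$, hence in between.
- **At $\tau=1/\eta$, when $\eta\ge2/3$.** Here $Q=\eta B\,(1+1/\eta+\zeta)^4/81$. We have $\eta B=1-(1-\eta)^3\le1$ and
$$2-\frac1\eta-\zeta=\frac{(1-\eta)(6\eta-2\eta^2-3)}{\eta B}\ge0.$$

As $Q$ is convex in $\tau$, it follows that $Q\le1$ for $5/11\le\tau\le\min\{3/2,1/\eta\}$. If $\tau>3/2$, then $\eta<2/3$. Since $(\ln Q)'\le4/(1+\tau)-1/\tau\le1$, we obtain $Q(\tau)\le\exp(\tau-3/2)\le\theta(z)$. ∎

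#### A.3. An inequality for the reaction term

For $0<V<2/3$ put

$$U=\frac32V,\qquad z=\ln\frac U{1-U},\qquad s=\frac{V(1-V)}{1-U}.$$

Because $\frac92V(1-V)-1=(2U-1)(1-U)$, we have

$$G(V,W):=\frac{WV(1-V)-1}{1-U}=2U-1-\big(\tfrac92-W\big)s. \tag{S6}$$

**Lemma 2.** *If $0<W<P$ and $j:=1+G(V,W)/(3\gamma)>0$, then*

$$\theta(z)\,j^3\le J:=\frac{\kappa WV^2}{P-W}.$$

*Proof. Step 1: change of variables.* Put

$$m=\frac{PV}2=\frac U{U_0},\qquad \sigma=1-\frac1m,\qquad \ell=\omega\exp(-z),\qquad \lambda=1-\ell.$$

Then $\sigma=(1-U_0)\lambda$. Since $\sqrt\varepsilon\le(1+3\varepsilon)/4\le1/3$, we get $|\sigma|\le|\lambda|/3$ and $\sigma^2/\varepsilon\ge\lambda^2$. Also put

$$\beta=\gamma(1-U)=\frac{\varepsilon\ell m}{1+\varepsilon}<\frac13,\qquad A=\frac\beta{\varepsilon m^2}=\frac{\ell(1-\sigma)}{1+\varepsilon}.$$

We have $\kappa V^2=\varepsilon m^2$, $PV(1-V)=1+(\varepsilon-\sigma^2)m^2$ and $W=PJ/(J+\varepsilon m^2)$. Substitution in $WV(1-V)-1=3\beta(j-1)$ gives

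$$0<\frac{1+3\beta(j-1)}J=1-\frac{\sigma^2}\varepsilon-3A(j-1)\le\ell(1+\lambda)-3A(j-1). \tag{S7}$$

From $\ln\omega\le\omega/2.7$ and (S5) we get $\frac43\gamma\ln\omega<0.3$. With $\varsigma=-\ln\ell=z-\ln\omega$, this yields

$$\ln\theta\le(0.4\,\varsigma-0.2)_+. \tag{S8}$$

*Step 2: the case $\ell\ge8$.* Here $\theta=1$, and (S7) forces $j<1$. Thus $1+3\beta(j-1)\ge j$. Moreover $3A\le\ell(2+\ell)$. By (S7) and maximization over $j$,

$$\frac{j^3}J\le\ell j^2\big(4-(2+\ell)j\big)\le\frac{256\,\ell}{27(2+\ell)^2}<1.$$

*Step 3: the case $\ell<8$.* Let $\chi=1-\varepsilon\omega\in[7/9,1)$. Direct calculation gives $A/(1-\beta)=\ell\rho$, where

$$\rho=\frac{(1-\sigma)^2}{1-\chi\sigma}=1-\mu\lambda,\qquad \mu=(1-U_0)\,\frac{2-\chi-\sigma}{1-\chi\sigma}.$$

The last fraction lies in $(0,1/\chi]$, because $\sigma<1$ and $\chi(2-\chi)\le1$. Hence $0<\mu\le3/7$.

Put $n=j^{1-\beta}$. By concavity of powers, $1+3\beta(j-1)\ge j^{3\beta}$ and $n-1\le(1-\beta)(j-1)$. So (S7) and maximization over $n$ give

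$$0<\frac{j^3}J\le\ell n^3(1+\lambda+3\rho-3\rho n)\le\frac{\ell\,(1+\lambda+3\rho)^4}{256\,\rho^3}.$$

Now increase $\mu$ to $3/7$ with $\lambda$ fixed. Both $\rho$ and $1+\lambda+3\rho$ stay positive. The last expression does not decrease, since its logarithmic derivative in $\mu$ is $3\lambda^2(1+\mu)/[\rho(1+\lambda+3\rho)]$. Consequently

$$\frac J{j^3}\ge\Theta:=\frac{112\,(4+3\ell)^3}{\ell\,(13+\ell)^4}.$$

We have $\Theta=1$ at $\ell=1$, and

$$\frac{d\ln\Theta}{d\varsigma}=\frac{2(1-\ell)(26-3\ell)}{(13+\ell)(4+3\ell)}.$$

Thus $\Theta\ge1$ for $0<\ell<8$, and $\ln\Theta$ is convex in $\varsigma$ for $\varsigma\ge0$. At $\ell=2/5$ we have $\varsigma<0.917$ and $\Theta>1.221$, so $\ln\Theta>0.199$, and the derivative lies between $0.427$ and $0.428$. The tangent line there gives $\ln\Theta\ge0.427\,\varsigma-0.194$ for $\varsigma\ge0$. By (S8), $\Theta\ge\theta$. ∎

#### A.4. Proof of the Proposition

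Regard $z$ as a function of $(x,t)$. It is bounded, $z_t$ is bounded, and (S1) becomes

$$z_t-\Delta z=(2U-1)(1-|\nabla z|^2)-\big(\tfrac92-W\big)s. \tag{S9}$$

*Step 1: contact points.* Define

$$Z(x,t)=\max_{y\in\mathbb R^2}\,\big[z(y,t)-c(y-x)\big].$$

This function is bounded and Lipschitz. All maximizers satisfy $|y-x|\le R_1$ for a fixed $R_1$. Let $\Gamma_t$ be the closed set of points $y$ that are maximizers for some $x$ at time $t$. At such a point, with $X=y-x$,

$$\nabla z(y,t)=\nabla c(X),\qquad D^2z(y,t)\le D^2c(X).$$

Thus $x=\Phi_t(y):=y-\nabla c^*(\nabla z(y,t))$. The map $\Phi_t$ is $C^1$ on the open set $\{|\nabla z|<1\}$ and sends $\Gamma_t$ onto $\mathbb R^2$. On $\Gamma_t$,

$$\det D\Phi_t=\frac{\det(D^2c-D^2z)}{\gamma^2e_1e_2}\ge0.$$

Wherever $Z_t(x,t)$ exists, it equals $z_t(y,t)$ for every maximizer $y$. Indeed, $Z(x,\cdot)-z(y,\cdot)$ has a minimum at $t$.

Choose $K$ with $K'(Z)=\alpha(-\gamma Z)/\gamma$. At a contact point $K'(Z)=1/(\gamma e_3)$. On $\Gamma_t$ define

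$$I=\Big(1+\frac{z_t}{\gamma e_3}\Big)_+\det D\Phi_t=\frac{(\gamma e_3+z_t)_+\det(D^2c-D^2z)}{\gamma^3e_1e_2e_3}.$$

*Step 2: a pointwise bound.* We claim that

$$I\le\frac{\kappa WV^2}{P-W}\quad\text{on }\Gamma_t. \tag{S10}$$

We may assume $I>0$. Apply the inequality of arithmetic and geometric means to $\gamma e_3+z_t$ and the two eigenvalues of $D^2c-D^2z$. By (S9), their sum is

$$T=\gamma S+(2U-1)q-\big(\tfrac92-W\big)s>0,$$

and so

$$I\le\frac{T^3}{27\gamma^3e_1e_2e_3}.$$

If $z<-3$, then $U<1/20$, and Lemma 1 gives $T\le q(3\gamma+2U-1)<0$. Hence $z\ge-3$.

Put $\hat q=S/3$ if $z\le0$, and $\hat q=\max\{q,S/3\}$ if $z>0$. Since $2U-1$ has the sign of $z$, Lemma 1 gives in both cases

$$0<\hat q\le1,\qquad S\le3\hat q,\qquad(2U-1)q\le(2U-1)\hat q,\qquad \hat q^{\,4}\le\theta\,e_1e_2e_3.$$

Let $\hat W=P-(P-W)/\hat q\le W$. Since $P\le9/2$, we have $\hat q(\frac92-\hat W)\le\frac92-W$. By (S6),

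$$0<T\le\hat q\,\big(3\gamma+G(V,\hat W)\big).$$

This forces $\hat W>0$, as otherwise $G(V,\hat W)\le-1<-3\gamma$. Lemma 2, applied to $(V,\hat W)$, now yields

$$I\le\frac\theta{\hat q}\Big(1+\frac{G(V,\hat W)}{3\gamma}\Big)^3\le\frac{\kappa\hat WV^2}{\hat q\,(P-\hat W)}=\frac{\kappa\hat WV^2}{P-W}.$$

This proves (S10).

*Step 3: integration.* For almost every $t$, the area formula and (S10) give

$$\int_{[-N,N]^2}\big(1+\partial_tK(Z)\big)\,dx\le\int_{\Gamma_t\cap[-N-R_1,N+R_1]^2}I\,dy\le\int_{[-N-R_1,N+R_1]^2}\frac{\kappa WV^2}{P-W}\,dy.$$

Integrate over $-N\le t\le N$. Since $K(Z)$ is bounded, the left side becomes $(2N)^3+O(N^2)$. The last integrand is bounded, so the margin of width $R_1$ contributes $O(N^2)$. Division by $(2N)^3$ gives (S4). ∎

### B. Proof of Theorem 2

In this section $\langle\cdot\rangle$ is the spatial mean, lengths are in rescaled units, and $c_0,C$ denote positive constants independent of the large parameter $N$. We first treat the limit $d=\infty$, in which $W$ is constant in space and $uW_t=\langle g\rangle$. Separating the critical eigenvalue of the front from the rest of the spectrum follows the idea of Nishiura and Fujii (1987).

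#### B.1. Existence in the limit

Since $9/2<P_0\le2+2\sqrt{1+k^2}\le4+k^2$, the number $\vartheta_0=(P_0-9/2)/(2k^2)$ lies in $(0,1/2)$. Let $\vartheta$ range over a compact interval in $(0,1/2)$ with $\vartheta_0$ in its interior. Set

$$V_-=\exp(-(1-\vartheta)N),\qquad V_+=\tfrac23-\exp(-\vartheta N).$$

By (S3), the equation $F(V_-,W)=F(V_+,W)$ has a unique solution $W=9/2+O(\exp(-2\vartheta N))$. Hence $b(W)-V_+=(1+o(1))\exp(-\vartheta N)>0$. Conservation of $\frac12V'^2+F(V,W)$ gives a decreasing solution of $V''+f(V,W)=0$ on an interval $[0,L]$. It runs from $V_+$ to $V_-$ and has $V'=0$ at both ends.

Centred at the point where $V=1/3$, this solution converges as $N\to\infty$ to the front $\phi(x)=\frac23(1+\exp x)^{-1}$. By monotonicity, the convergence is uniform. The saddles $0$ and $b(W)$ have spatial eigenvalues $\pm1+o(1)$. So the solution stays near $2/3$ over a length $(\vartheta+o(1))N$, and near $0$ over a length $(1-\vartheta+o(1))N$. Thus $L/N\to1$ and

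$$W\big(1+k^2\langle V^2\rangle\big)\to\tfrac92+2k^2\vartheta,$$

uniformly in $\vartheta$. The left side is continuous in $\vartheta$. For large $N$ we can therefore choose $\vartheta$ so that it equals $P_0$, which is the condition $\langle g\rangle=0$.

#### B.2. Stability in the limit

Let $\mathcal L=\partial_x^2+f_V(V,W)$ on $(0,L)$, with no-flux conditions. Let $\lambda_1>\lambda_2>\cdots$ be its eigenvalues and $\psi>0$ its normalized first eigenfunction.

The potential converges uniformly to $f_V(\phi,9/2)$, which tends to $-1$ at $\pm\infty$. Normalized eigenfunctions with eigenvalue at least $-1/2$ therefore decay exponentially away from the front, uniformly in $N$. Along subsequences they converge to eigenfunctions on the line. There the top eigenvalue is $0$. It is simple and isolated, with eigenfunction $-\phi'$. It follows that $\lambda_2\le-c_0$, and that $\psi$ converges in $L^1$ and $L^2$ to a positive multiple of $-\phi'$.

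Since $V'$ solves the differential equation $\mathcal LV'=0$ and vanishes at both ends, integration by parts gives

$$\lambda_1\int_0^L\psi\,|V'|\,dx=\psi(0)f(V_+,W)-\psi(L)f(V_-,W).$$

Hence $0<\lambda_1\le C\exp(-\vartheta N)=o(L^{-2})$.

On the square, the limiting eigenvalue problem for a function $\tilde V$ and a constant $\tilde W$ is

$$\Lambda\tilde V=(\Delta+f_V)\tilde V+f_W\tilde W,\qquad u\Lambda\tilde W=-\big(1+k^2\langle V^2\rangle\big)\tilde W-2k^2W\langle V\tilde V\rangle. \tag{S11}$$

Suppose it has a non-trivial solution with $\operatorname{Re}\Lambda\ge0$. The non-constant transverse cosine modes decouple, and their eigenvalues are at most $\lambda_1-\pi^2/L^2<0$. So $\tilde V$ depends only on the first coordinate.

If $\tilde W=0$, then $\tilde V$ is a non-zero multiple of $\psi$, contradicting the second equation. We may thus take $\tilde W=1$. Then $\Lambda\ne\lambda_1$, because $\int f_W\psi>0$. Let $\Pi$ be the orthogonal projection onto the complement of $\psi$. Eliminating $\tilde V$ gives

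$$u\Lambda+M(\Lambda)+\frac{\nu}{\Lambda-\lambda_1}=0, \tag{S12}$$

where

$$\nu=\frac{2k^2W}L\int V\psi\int f_W\psi\in\Big[\frac{c_0}L,\frac CL\Big],\qquad M=1+k^2\langle V^2\rangle+\frac{2k^2W}L\int V(\Lambda-\mathcal L)^{-1}\Pi f_W.$$

For $\operatorname{Re}\Lambda\ge0$, the operator $(\Lambda-\mathcal L)^{-1}\Pi$ has norm at most $1/c_0$, and its quadratic form has non-negative real part. Moreover,

$$f_W-\tfrac29V=V\big(V-\tfrac13\big)\big(\tfrac23-V\big)$$

has $L^2$ norm $o(\sqrt L)$. Therefore $|M|\le C$ and $\operatorname{Re}M\ge1/2$ for large $N$. Equation (S12) gives $\Lambda=\lambda_1-\nu/(u\Lambda+M)$. This shows first that $\Lambda$ is bounded, and then that $\operatorname{Re}\Lambda\le\lambda_1-\nu/C<0$, a contradiction.

#### B.3. Finite water diffusion

Fix such an $N$. Write $W=\bar W+W^\perp$ with $\langle W^\perp\rangle=0$. The steady equations on $(0,L)$ are

$$V''+f=0,\qquad\langle g\rangle=0,\qquad (W^\perp)''+d^{-1}\big(g-\langle g\rangle\big)=0.$$

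At $d^{-1}=0$ their linearization is block triangular. It is invertible because $0$ is not an eigenvalue of (S11). The implicit function theorem, in $H^2$ with no-flux conditions, gives a nearby positive, non-uniform steady state for all large $d$.

Suppose that, along a sequence $d\to\infty$, its linearization on the square had an eigenvalue with $\operatorname{Re}\Lambda\ge0$. Normalize the eigenfunction by $\|\tilde V\|_2^2+u\|\tilde W\|_2^2=1$. Testing the equations with the eigenfunction gives

$$\Lambda+\|\nabla\tilde V\|_2^2+d\,\|\nabla\tilde W\|_2^2=O(1).$$

So $\Lambda$ is bounded, the eigenfunctions are bounded in $H^1$, and $\nabla\tilde W\to0$. A subsequence converges strongly in $L^2$ to a non-trivial solution of (S11) with $\operatorname{Re}\Lambda\ge0$, which is impossible. Exponential stability follows from the principle of linearized stability (Henry 1981). ∎

### C. Turing before tipping

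At a vegetated equilibrium of (S1)–(S2),

$$f_V=\frac{1-2V}{1-V},\qquad g_W=-(1+k^2V^2),\qquad D:=f_Vg_W-f_Wg_V=\frac{k^2V^2+2V-1}{1-V}.$$

The determinant $D$ is positive on the upper branch and vanishes at the fold, where $V=1/(1+\sqrt{1+k^2})$ and $-g_W/f_V=2+2/k^2$.

Both $f_V$ and $g_W$ decrease with $V$. The first inequality in (3) therefore makes the trace $f_V+g_W/u$ negative on the whole upper branch, which is thus stable to uniform perturbations. A mode with wavenumber $r$ is unstable precisely when

$$d\,r^4-(d\,f_V+g_W)\,r^2+D<0.$$

By the second inequality in (3), this happens for some $r>0$ on the upper branch near the fold. It never happens when $V\ge1/2$. Hence uniform vegetation loses stability to non-uniform perturbations at a rainfall above $p_T$. ∎

## Literature Cited

Aronson, D. G., and H. F. Weinberger. 1978. Multidimensional nonlinear diffusion arising in population genetics. *Advances in Mathematics* 30:33–76.

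Banerjee, S., M. Baudena, P. Carter, R. Bastiaansen, A. Doelman, and M. Rietkerk. 2023. Rethinking tipping points in spatial ecosystems. arXiv:2306.13571.

Bastiaansen, R., P. Carter, and A. Doelman. 2019. Stable planar vegetation stripe patterns on sloped terrain in dryland ecosystems. *Nonlinearity* 32:2759–2814.

Byrnes, E., P. Carter, A. Doelman, and L. Liu. 2023. Large amplitude radially symmetric spots and gaps in a dryland ecosystem model. *Journal of Nonlinear Science* 33. arXiv:2208.13167.

Heintze, E., and H. Karcher. 1978. A general comparison theorem with applications to volume estimates for submanifolds. *Annales scientifiques de l'École Normale Supérieure* 11:451–470.

Henry, D. 1981. *Geometric theory of semilinear parabolic equations.* Springer, Berlin.

Klausmeier, C. A. 1999. Regular and irregular patterns in semiarid vegetation. *Science* 284:1826–1828.

Nishiura, Y. 1982. Global structure of bifurcating solutions of some reaction-diffusion systems. *SIAM Journal on Mathematical Analysis* 13:555–593.

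Nishiura, Y., and H. Fujii. 1987. Stability of singularly perturbed solutions to systems of reaction-diffusion equations. *SIAM Journal on Mathematical Analysis* 18:1726–1770.

Rietkerk, M., R. Bastiaansen, S. Banerjee, J. van de Koppel, M. Baudena, and A. Doelman. 2021. Evasion of tipping in complex systems through spatial pattern formation. *Science* 374:eabj0359.

Savin, O. 2009. Regularity of flat level sets in phase transitions. *Annals of Mathematics* 169:41–78.

Scheffer, M., S. Carpenter, J. A. Foley, C. Folke, and B. Walker. 2001. Catastrophic shifts in ecosystems. *Nature* 413:591–596.

Siteur, K., E. Siero, M. B. Eppinga, J. D. M. Rademacher, A. Doelman, and M. Rietkerk. 2014. Beyond Turing: the response of patterned ecosystems to environmental change. *Ecological Complexity* 20:81–96.

Staal, D., and A. Doelman. 2025. The evasion of tipping: pattern formation near a Turing-fold bifurcation. arXiv:2506.22251.

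Tadej, M., R. Martinez-Garcia, and M. Hecht. 2026. Extinction and persistence criteria in non-local Klausmeier model of vegetation dynamics on flat landscapes. arXiv:2601.06681.

Tso, K. 1985. On an Aleksandrov–Bakel'man type maximum principle for second-order parabolic equations. *Communications in Partial Differential Equations* 10:543–553.

van der Voort, J., M. Baudena, E. Meron, M. Rietkerk, and A. Doelman. 2025. Vegetation patterning can both impede and trigger critical transitions from savanna to grassland. arXiv:2506.22178.
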